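\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PIT}{\mathcal{PIT}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oC}{\overline{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
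\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\Ree}{\mathrm{Ree}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\GaU}{\Gamma\mathrm{U}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\PGaU}{\mathrm{P}\Gamma\mathrm{U}}
\newcommand{\PSiL}{\mathrm{P}\Sigma\mathrm{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Rank 3 innately transitive groups: a short proof]
{A short proof of the classification of rank three innately transitive
permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baykalov, Devillers and Praeger classified the finite innately transitive
permutation groups of rank $3$ that are not quasiprimitive. We give a short,
computer-free proof of this classification and of their two accompanying
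theorems on special pairs. The only deep ingredient is the list of almost
simple $2$-transitive groups. For linear and unitary plinths the rank is read
off from the orbits on pairs of vectors. For every other plinth it is decided by
the sign of a permutation, or by an element interchanging two blocks.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The aim of this paper is to give a short proof, which can be checked by hand, of
a classification theorem for finite permutation groups of rank $3$, that is,
transitive groups with three orbits on ordered pairs of points. Such groups
occur in geometry whenever the automorphisms of a partial linear space are
transitive both on collinear and on non-collinear ordered pairs. The
classification of the primitive ones was completed in \cite{Lie87,LS86}. It was
extended to quasiprimitive groups by Devillers, Giudici, Li, Pearce and Praeger
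\cite{DGLPP}, and to innately transitive groups by Baykalov, Devillers and
Praeger \cite{BDP}. The last of these results is our subject. Later work on
semiprimitive groups \cite{HLZ,LYZ} and on partial linear spaces \cite{BDP2}
builds on it, and we know of no proof other than the original one.

\subsection*{Innately transitive groups and special pairs}

All groups are finite. A \emph{plinth} of $G\leq\Sym(\Omega)$ is a transitive
minimal normal subgroup, and $G$ is \emph{innately transitive} if it has one. It
is \emph{properly} innately transitive if it also has a nontrivial intransitive
normal subgroup, that is, if it is not quasiprimitive. As in \cite{BDP}, we write
$\PIT$ for the class of these groups.

Let $G\in\PIT$ have plinth $M$, and let $\Sigma$ be the set of orbits of the
centraliser $C_G(M)$. The group $M$ is faithful on $\Sigma$
(Lemma~\ref{l:basic}), so we may regard it as a subgroup of the induced group
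$X=G^\Sigma$. We call $(X,M_\alpha)$, where $\alpha\in\Omega$, the \emph{pair of}
$G$. Pairs $(X,R)$ and $(X_1,R_1)$ are identified if some permutational
isomorphism from $X$ to $X_1$ takes $R$ to $R_1$.

\begin{definition}\label{d:special}
Let $X\leq\Sym(\Sigma)$ be $2$-transitive with nonabelian simple socle $M$, let
$\sigma\in\Sigma$, and let $R$ be a normal subgroup of $X_\sigma$ properly
contained in $M_\sigma$. Then $(X,R)$ is a \emph{special pair} if $X_\sigma$,
acting by conjugation, is transitive on the non-identity elements of
$M_\sigma/R$. We write $n=|\Sigma|$ and $r=|M_\sigma:R|$.
\end{definition}

The definition in \cite{BDP} also asks that $R\neq1$ and that $M_\sigma/R$ be
elementary abelian. Both conditions are automatic, by Theorem~\ref{t:A}. The
pair of a rank $3$ group in $\PIT$ is always special, but the converse fails.

\begin{example}
Let $G=C_2\times A_5$ be the symmetry group of an icosahedron, acting on the
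twelve vertices. Here $\Sigma$ is the set of six antipodal pairs, and the pair
of $G$ is the special pair $(\PSL(2,5),C_5)$. However $G$ has rank $4$.
\end{example}

There are therefore two things to do.

\medskip\noindent
{\bf Objective 1:}\quad List the special pairs.

\smallskip\noindent
{\bf Objective 2:}\quad Find the groups in $\PIT$ with a given special pair, and
their ranks.

\subsection*{The method, and its relation to earlier work}

This division of the problem, and the actions in Constructions~\ref{c:gen}
and~\ref{c:vec}, come from \cite{BDP}. There the ranks are found by separate
stabiliser calculations for the linear, unitary, symplectic and Ree groups, and
by computer for $\PSL(3,2)$, $\Mat_{11}$, $\Ree(3)$, $\HS$ and $\Co_3$. We replace
these nine analyses by the following three arguments.

\begin{enumerate}
\item For linear and unitary plinths we count orbits on pairs of vectors. Either
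there is only one, or the value of a form is a complete invariant and the
problem becomes one about affine maps of a group of prime order.
\item In all other cases $C_G(M)$ has order $2$. If $n$ is odd, its generator is
an odd permutation, and this alone forces rank $3$.
\item In the remaining cases, rank $3$ would force an element interchanging two
blocks to interchange two subgroups of index $2$ in the stabiliser in $M$ of
those blocks. This is quickly seen to be impossible.
\end{enumerate}

Each argument has antecedents. Values of forms modulo $r$th powers are the
classical way to define antipodal covers of complete graphs, as in Mathon's
construction \cite[\S12.5]{BCN}. Argument (2) is a permutation version of the fact
that a nontrivial regular two-graph has an even number of vertices, and the
groups excluded by (3) are familiar from the theory of regular two-graphs; see
Taylor \cite{Tay}. That $\PSL(3,2)$ and $\Mat_{11}$ have rank $3$ on $14$ and $22$
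points is already in \cite{DGLPP}. Elements interchanging two blocks are used by
Reid \cite{Reid} for groups acting faithfully on the blocks, and our treatment
of $\HS$ and $\Ree(3)$ is essentially his. A related test appears in work of
Iverson and Mixon \cite[\S5]{IM}. None of these results is assumed here. Apart
from textbook facts, we use only the list of almost simple $2$-transitive groups
and the standard descriptions of their stabilisers.

\subsection{Statements of the main results}

The three theorems below are Theorems A, B and C of \cite{BDP}. When $M$ is
$\PSL(d,q)$ or $\PSU(3,q)$, write $q=q_0^a$ with $q_0$ prime, and define $j$ by
\[
|X:X\cap\PGL(d,q)|=a/j\qquad\text{or}\qquad |X:X\cap\PGU(3,q)|=2a/j,
\]
respectively. For a prime $r\neq q_0$, the tables refer to the condition
\begin{equation}\label{e:star}\tag{$*$}
q_0\text{ has order }r-1\text{ modulo }r,\quad\text{and}\quad (j,r-1)=1 .
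\end{equation}
It says exactly that $q_0^{\,j}$ is a primitive root modulo $r$.

\begin{maintheorem}\label{t:A}
Let $X\leq\Sym(\Sigma)$ be $2$-transitive of degree $n$ with nonabelian simple
socle $M$, and let $\sigma\in\Sigma$. There is a special pair $(X,R)$ with
$|M_\sigma:R|=r$ if and only if a line of Table~$\ref{tab:A}$ holds. In that case
$r$ is prime, $R\neq1$, and $R$ is the only normal subgroup of index $r$ in
$M_\sigma$.
\end{maintheorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|lll|l|}
\hline
Line & $M$ & $n$ & $r$ & Conditions\\ \hline
1 & $\PSL(d,q)$ & $\frac{q^d-1}{q-1}$ & prime dividing $\frac{q-1}{(d,q-1)}$ & \eqref{e:star}\\
2 & $\PSU(3,q)$ & $q^3+1$ & prime dividing $\frac{q^2-1}{(3,q+1)}$ & \eqref{e:star}\\
3 & $\PSL(3,2)$ & $7$ & $2$ & \\
4 & $\Mat_{11}$ & $11$ & $2$ & \\
5 & $\Symp(2d,2)$ & $2^{2d-1}\pm2^{d-1}$ & $2$ & $d\geq3$\\
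6 & $\Ree(q)'$ & $q^3+1$ & $2$ & $q=3^{2k+1}\geq3$\\
7 & $\HS$ & $176$ & $2$ & \\
8 & $\Co_3$ & $276$ & $2$ & \\ \hline
\end{tabular}
\medskip
\caption{The special pairs}\label{tab:A}
\end{table}

\begin{maintheorem}\label{t:B}
Each special pair $(X,R)$ is the pair of exactly one group $G\in\PIT$, up to
permutational isomorphism.
\begin{enumerate}
\item[$(a)$] In Lines $1$ and $2$ of Table~$\ref{tab:A}$, $G$ is the full preimage
of $X$ in the group $\GaL(d,q)/Y$ or $\GaU(3,q)/Y$ of
Construction~$\ref{c:vec}$. It has rank $4$ if $M=\PSU(3,q)$ and $r\mid q+1$, or if
$M=\PSL(2,q)$, $r=2$ and $X\leq\PSiL(2,q)$. Otherwise it has rank $3$.
\item[$(b)$] In Lines $3$--$8$, $G=C_2\times X$, acting on the set $\Omega$ of
Construction~$\ref{c:gen}$. It has rank $3$ in Lines $3$ and $4$, and rank $4$ in
Lines $5$--$8$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{t:C}
Let $G\in\PIT$ have plinth $M$, let $C_G(M)$ have $n$ orbits of length $r$, and let
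$X$ be the group induced by $G$ on them. Then $G$ has rank $3$ if and only if it
is permutationally isomorphic to a group in Table~$\ref{tab:C}$, acting as in
Theorem~$\ref{t:B}$.
\end{maintheorem}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|lll|l|l|}
\hline
$M$ & $n$ & $r$ & $G$ & Conditions\\ \hline
$\PSL(d,q)$ & $\frac{q^d-1}{q-1}$ & prime, $r\mid\frac{q-1}{(d,q-1)}$
 & $C_r\times M\leq G\leq\GaL(d,q)/Y$ & \eqref{e:star}, $(d,r)\neq(2,2)$\\
$\PSL(2,q)$ & $q+1$ & $2$
 & $C_2\times M\leq G\leq\GaL(2,q)/Y$ & $4\mid q-1$, $X\not\leq\PSiL(2,q)$\\
$\PSU(3,q)$ & $q^3+1$ & odd prime, $r\mid q-1$
 & $C_r\times M\leq G\leq\GaU(3,q)/Y$ & \eqref{e:star}\\
$\PSL(3,2)$ & $7$ & $2$ & $C_2\times M$ & \\
$\Mat_{11}$ & $11$ & $2$ & $C_2\times M$ & \\ \hline
\end{tabular}
\medskip
\caption{The groups of rank $3$ in $\PIT$}\label{tab:C}
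\end{table}

Two cases that have lines of their own in \cite{BDP} need none here. The case
$X=S_5$, $G=\GaL(2,4)$ is $(d,q,r)=(2,4,3)$ in the first line of each table, and
$X=\Ree(3)$ belongs to Line~6 of Table~\ref{tab:A}. The further condition in
\cite[Table 1]{BDP}, that $r-1$ divides $a/j$ or $2a/j$, follows from
\eqref{e:star}, since $r$ divides $q_0^a-1$ or $q_0^{2a}-1$ respectively.

Section~\ref{s:general} contains two general lemmas, and
Theorem~\ref{t:A} is proved in Section~\ref{s:special}. The ranks are found in
Sections~\ref{s:classical} and~\ref{s:two}, and Theorems~\ref{t:B} and~\ref{t:C}
are deduced in Section~\ref{s:proofs}.

\section{Properly innately transitive groups and their pairs}\label{s:general}

We use two standard facts. First, the centraliser in the symmetric group of a
group $M$ acting on the right cosets of a subgroup $R$ is semiregular, and
consists of the maps $Rx\mapsto Ryx$ with $y\in N_M(R)$ \cite[\S4.2]{DM}. Second,
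by Burnside's theorem, a $2$-transitive group has a unique minimal normal
subgroup, and if this subgroup is nonabelian then it is simple and primitive
\cite[Chapter 4]{Cam}.

\subsection{From groups to pairs}

\begin{notation}\label{n:G}
Let $G\in\PIT$ act on $\Omega$ with plinth $M$. Put $C=C_G(M)$, let $\Sigma$ be the
set of $C$-orbits, which we call \emph{blocks}, and let $X=G^\Sigma$. Fix
$\alpha\in\sigma\in\Sigma$ and put $R=M_\alpha$. Let $\Delta$ be the set of ordered
pairs of points lying in different blocks.
\end{notation}

The structural assertions in the next lemma go back to Bamberg and Praeger
\cite{BP}.

\begin{lemma}\label{l:basic}
With Notation~$\ref{n:G}$, the following hold.
\begin{enumerate}
\item[$(a)$] $C$ is nontrivial and intransitive, and is the kernel of $G$ on
$\Sigma$. The group $M$ is nonabelian and faithful on $\Sigma$.
\item[$(b)$] $R\trianglelefteq G_\sigma$ and $|M_\sigma:R|=|C|$. The rank of $G$ is
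$k_1+k_2$, where $k_1$ is the number of $X_\sigma$-orbits on $M_\sigma/R$ and $k_2$
is the number of $G$-orbits on $\Delta$.
\item[$(c)$] If $G$ has rank $3$, then $(X,R)$ is a special pair.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ An intransitive normal subgroup of $G$ meets $M$ trivially, and so lies in
$C$. By hypothesis there is such a subgroup $K\neq1$. As $M$ is transitive, the
setwise stabiliser of $\alpha^K$ in $M$ is a proper nontrivial subgroup of $M$, so
it is not normal in $G$. It is normalised by $CG_\alpha$. Hence $CG_\alpha\neq G$,
that is, $C$ is intransitive. It follows that $C\cap M=1$, so $M$ is nonabelian.
The kernel of $G$ on $\Sigma$ is an intransitive normal subgroup containing $C$, so
it equals $C$.

$(b)$ The group $G_\sigma=CG_\alpha$ normalises $R$, and $G_\alpha$ induces
$X_\sigma$ on $\Sigma$. The bijection $Rx\mapsto\alpha^x$ from $M_\sigma/R$ to
$\sigma$ carries the conjugation action of $G_\alpha$ to its action on $\sigma$.
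Thus $G_\alpha$ has $k_1$ orbits on $\sigma$, and it has $k_2$ orbits on
$\Omega\setminus\sigma$. Also $|\sigma|=|C|$, since $C$ is semiregular.

$(c)$ Since $k_1\geq2$ and $k_2\geq1$, we have $k_1=2$ and $k_2=1$. The second
equality makes $X$ $2$-transitive, so its nonabelian minimal normal subgroup $M$
is simple and is its socle. The first then says that $(X,R)$ is special.
\end{proof}

\subsection{From pairs to groups}

\begin{construction}\label{c:gen}
Let $(X,R)$ be a special pair with $R\neq1$, and put $\oX=N_{\Sym(\Sigma)}(M)$. Let
$M$ act on the set $\Omega$ of right cosets of $R$, and let $\oC$ and $\oG$ be the
centraliser and the normaliser of $M$ in $\Sym(\Omega)$. We identify $\Sigma$ with
the set of fibres of the map $Rx\mapsto\sigma^x$.
\end{construction}

\begin{lemma}\label{l:unique}
The group $\oC$ has order $r$ and orbit set $\Sigma$. It is the kernel of $\oG$ on
$\Sigma$, and $\oG^{\Sigma}\leq\oX$. If $\oG^{\Sigma}=\oX$, then the full preimage of
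$X$ in $\oG$ is, up to permutational isomorphism, the unique group in $\PIT$ with
pair $(X,R)$.
\end{lemma}

\begin{proof}
As $M$ is simple, $M_\sigma$ is maximal in $M$ and $R\neq1$, we have
$N_M(R)=M_\sigma$. This gives the order and the orbits of $\oC$. So every group
between $\oC M$ and $\oG$ lies in $\PIT$ with plinth $M$, and $\oC$ is the kernel of
$\oG$ on $\Sigma$ by Lemma~\ref{l:basic}$(a)$. Clearly $\oG^\Sigma\leq\oX$, and if
equality holds then the preimage of $X$ has pair $(X,R)$.

Conversely, let $G\in\PIT$ have pair $(X,R)$. Its plinth $M$ is transitive with
point stabiliser $R$, so we may take its point set to be $\Omega$. Then $G\leq\oG$.
By Lemma~\ref{l:basic}$(b)$, $|C_G(M)|=r$, so $G$ contains $\oC$ and is the full
preimage of $X$.
\end{proof}

\section{Determining the special pairs}\label{s:special}

Let $X\leq\Sym(\Sigma)$ be $2$-transitive with nonabelian simple socle $M$, and put
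$\oX=N_{\Sym(\Sigma)}(M)$. The classification of such groups, which depends on
that of the finite simple groups, says the following; see \cite[Table 7.4]{Cam},
\cite[\S7.7]{DM} and \cite{Atlas}. Either $M$, $M_\sigma$ and $\oX$ are as in
Table~\ref{tab:2tr}, where $A_5$ of degree $5$ appears as $\PSL(2,4)$, or $M_\sigma$
is a nonabelian simple group. The latter happens for $A_n$ $(n\geq6)$, $\Mat_{12}$,
$\Mat_{22}$, $\Mat_{23}$ and $\Mat_{24}$ in their natural actions, and for
$\PSL(2,11)$, $\Mat_{11}$ and $A_7$ of degrees $11$, $12$ and $15$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|l|}
\hline
$M$ & $M_\sigma$ & $m$ & $\oX$\\ \hline
$\PSL(d,q)$, $(d,q)\neq(3,2)$ & $([q^{d-1}]\rtimes\GL(d-1,q))/C_{(d,q-1)}$
 & $\frac{q-1}{(d,q-1)}$ & $\PGaL(d,q)$\\
$\PSU(3,q)$, $q\geq3$ & $[q^3]\rtimes C_m$ & $\frac{q^2-1}{(3,q+1)}$ & $\PGaU(3,q)$\\ \hline
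$\Sz(q)$, $q=2^{2k+1}>2$ & $[q^2]\rtimes C_m$ & $q-1$ & $M.(2k+1)$\\
$\Ree(q)$, $q=3^{2k+1}>3$ & $[q^3]\rtimes C_m$ & $q-1$ & $M.(2k+1)$\\
$\Ree(3)'$ & $D_{18}$ & $2$ & $M.3$\\
$\Symp(2d,2)$, $d\geq3$ & $\mathrm{O}^\pm(2d,2)$ & $2$ & $M$\\
$\PSL(3,2)$, $\Mat_{11}$, $\HS$, $\Co_3$
 & $S_4$, $A_6.2$, $\PSU(3,5).2$, $\mathrm{McL}.2$ & $2$ & $M$\\ \hline
\end{tabular}
\medskip
\caption{Socles of $2$-transitive groups}\label{tab:2tr}
\end{table}

In every row \emph{$M_\sigma$ is nonabelian and its abelianisation is cyclic of
order $m$}. Indeed, in the first row with $d\geq3$, the derived group of
$[q^{d-1}]\rtimes\GL(d-1,q)$ is $[q^{d-1}]\rtimes\SL(d-1,q)$, the stabiliser of a
vector, and this contains no nontrivial scalar. In the first row with $d=2$, and
in the next three rows, $M_\sigma=U\rtimes C_m$, where $U$ is regular on
$\Sigma\setminus\{\sigma\}$ and $C_m$ fixes exactly two elements of $\Sigma$. So
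$C_U(C_m)=1$, and $U=[U,C_m]$ by coprime action. The other rows are clear.

\begin{notation}\label{n:V}
In the first two rows of Table~\ref{tab:2tr}, let $V$ be the natural module over
$F=\F_q$ or $\F_{q^2}$ respectively, and let $F^*=\la\omega\ra$. Let $S=\SL(d,q)$ or
$\SU(3,q)$, and let $\Gamma$ be $\GaL(d,q)$ or the group $\GaU(3,q)$ of all
semisimilarities of the Hermitian form. With $Z=\la\omega I\ra$ we have
$\oX=\Gamma/Z$ and $m=|Z:Z\cap S|$. Let $\T$ be the set of nonzero vectors of $V$,
required to be isotropic in the unitary case. Then $S$ is transitive on $\T$, and
$\Sigma=\{\la v\ra\mid v\in\T\}$. Write $\sigma=\la e\ra$.

Let $\theta_g\in\Aut(F)$ be the automorphism associated with $g\in\Gamma$, and let
$\widehat X$ be the preimage of $X$ in $\Gamma$. By the definition of $j$, the group
$\{\theta_g\mid g\in\widehat X\}$ is generated by $x\mapsto x^{q_0^j}$. For a prime
$r$ dividing $m$, put
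\[
Y=\la\omega^rI\ra\qquad\text{and}\qquad E=F^*/\la\omega^r\ra\cong C_r ,
\]
and note that $Z\cap S\leq Y$.
\end{notation}

\begin{proof}[Proof of Theorem~$\ref{t:A}$]
If $(X,R)$ is special, then the non-identity elements of $M_\sigma/R$ are
permuted transitively by automorphisms, so this group is elementary abelian.
Hence $M$ occurs in Table~\ref{tab:2tr} and $r$ is a prime dividing $m$.
Conversely, for each prime $r$ dividing $m$ there is a unique normal subgroup $R$
of index $r$ in $M_\sigma$, and it is nontrivial and normal in $\oX_\sigma$. It
remains to decide when $X_\sigma$ is transitive on the $r-1$ non-identity elements
of $M_\sigma/R$.

\smallskip\noindent\emph{Case: linear or unitary.}\quad
Define $\chi\colon S_\sigma\to F^*$ by $es=\chi(s)e$. This homomorphism is onto, as
$S$ is transitive on $\T$. Since $Z\cap S\leq Y$, it induces an epimorphism
$M_\sigma\to E$, whose kernel must be $R$. For $g\in\Gamma_\sigma$ we have
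$\chi(g^{-1}sg)=\chi(s)^{\theta_g}$. So $X_\sigma$ acts on $M_\sigma/R\cong E$ as the
group generated by $x\mapsto x^{q_0^j}$, and the pair is special exactly when
\eqref{e:star} holds. This gives Lines 1 and~2.

\smallskip\noindent\emph{Case: all other rows.}\quad
Here $X_\sigma$ acts on $M_\sigma/R$ through $X_\sigma/M_\sigma\cong X/M$, which has
odd order. Transitivity therefore forces $r-1$ to be odd, so $r=2$, and for $r=2$
it holds trivially. As $m$ is even except for $\Sz(q)$, we obtain Lines 3--8.
\end{proof}

\section{Groups with linear or unitary plinth}\label{s:classical}

Let $(X,R)$ be as in Line 1 or 2 of Table~\ref{tab:A}, and keep
Notation~\ref{n:V}.

\begin{construction}\label{c:vec}
Write $[v]$ for the $Y$-orbit of $v\in\T$, and let $\Omega=\{[v]\mid v\in\T\}$. As
$Y\trianglelefteq\Gamma$, the group $\Gamma$ acts on $\Omega$. An element of the
kernel is trivial on $\Sigma$, hence scalar, and so the kernel is $Y$. Thus
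$\Gamma/Y\leq\Sym(\Omega)$.
\end{construction}

The normal subgroup $SY/Y\cong M$ is transitive on $\Omega$, and the stabiliser in
it of $[e]$ is $R$, by the description of $R$ in terms of $\chi$. So $\Omega$ is the
$M$-set of Construction~\ref{c:gen}. The subgroup $Z/Y$ has order $r$ and
centralises $M$, so it is $\oC$, and $\Gamma/Y$ induces $\oX$ on $\Sigma$. By
Lemma~\ref{l:unique}, $\oG=\Gamma/Y$, and $G=\widehat X/Y$ is the unique group in
$\PIT$ with pair $(X,R)$.

\begin{lemma}\label{l:classical}
The rank of $G=\widehat X/Y$ is as stated in Theorem~$\ref{t:B}(a)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:basic}$(b)$ the rank is $2+k_2$, where $k_2$ counts the $G$-orbits on
\[
\Delta=\{([u],[v])\mid u,v\in\T\text{ linearly independent}\}.
\]
If $S=\SL(d,q)$ with $d\geq3$, then $S$ is transitive on independent pairs of
vectors, so $k_2=1$.

Otherwise let $B$ be the determinant form on $\F_q^2$, or the Hermitian form on
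$\F_{q^2}^3$. Neither has a totally isotropic $2$-space, so $u,v\in\T$ are
independent if and only if $B(u,v)\neq0$. Two independent pairs with the same
value of $B$ lie in the same $S$-orbit. This is clear for $\SL(2,q)$. For
$\SU(3,q)$, Witt's theorem gives an isometry taking one pair $(u,v)$ to the other,
and its determinant can be corrected on the nondegenerate $1$-space
$\la u,v\ra^\perp$. Since $u$ may be multiplied by powers of $\omega^r$ without
changing $[u]$, the $M$-orbits on $\Delta$ are the fibres of the surjection
\[
\Delta\to E,\qquad ([u],[v])\mapsto B(u,v)\la\omega^r\ra .
\]
Each $g\in\Gamma$ satisfies $B(ug,vg)=\mu_gB(u,v)^{\theta_g}$ for a constant
$\mu_g\in F^*$. Hence $k_2$ is the number of orbits on $E$ of the group of maps
\[
x\mapsto\mu_g\,x^{\theta_g}\qquad(g\in\widehat X).
\]
The scalar $g=\omega I$ lies in $\widehat X$, and has $\mu_g=\omega^{q+1}$ for both
forms. So $k_2=1$ if $r\nmid q+1$. Suppose from now on that $r\mid q+1$.

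In the unitary case choose $w\in V$ with $B(w,w)=1$. Then $\mu_g=B(wg,wg)$ lies in
$\F_q^*=\la\omega^{q+1}\ra\leq\la\omega^r\ra$. So the maps are just
$x\mapsto x^{\theta_g}$, and $k_2=2$ by \eqref{e:star}.

In the linear case $r$ also divides $q-1$, so $r=|E|=2$. Thus $k_2=2$ if $\mu_g$ is
a square for all $g\in\widehat X$, and $k_2=1$ otherwise. The elements of $\Gamma$
with $\mu_g=1$ form $\Sigma\mathrm{L}(2,q)$, so those with $\mu_g$ a square form
$Z\,\Sigma\mathrm{L}(2,q)$. Therefore $k_2=2$ exactly when $X\leq\PSiL(2,q)$.
\end{proof}

\section{Groups with the remaining plinths}\label{s:two}

Now let $(X,R)$ be as in one of Lines 3--8 of Table~\ref{tab:A}, so that $r=2$ and
$|\oX:M|$ is odd. We use Construction~\ref{c:gen}, and write $\oC=\la c\ra$.

\begin{lemma}\label{l:product}
The action of $M$ on $\Omega$ extends to $\oX$, and $\oG=\la c\ra\times\oX$. The
unique group in $\PIT$ with pair $(X,R)$ is $G=\la c\ra\times X$.
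\end{lemma}

\begin{proof}
The order of $\oX_\sigma/R$ is twice an odd number, so this group has a subgroup
$H/R$ of index $2$. As $|H/R|$ is odd we have $H\cap M=R$, and also
$|\oX:H|=2n=|M:R|$. So the action of $\oX$ on the cosets of $H$ extends that of $M$
on $\Omega$, and it induces the given action of $\oX$ on $\Sigma$. The normal
subgroup $\la c\ra$ of order $2$ is central in $\oG$, and the result follows from
Lemma~\ref{l:unique}.
\end{proof}

For $\alpha\in\sigma$, the group $G_\alpha$ fixes both points of $\sigma$ and is
transitive on $\Sigma\setminus\{\sigma\}$. Hence, for any block $\tau\neq\sigma$,
\begin{equation}\label{e:test}
\text{rank}(G)=
\begin{cases}
3&\text{if some element of $G_\alpha$ interchanges the two points of $\tau$,}\\
4&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Lines 3 and 4: an odd number of blocks}

\begin{lemma}\label{l:odd}
If $n$ is odd, then $G$ has rank $3$.
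\end{lemma}

\begin{proof}
The element $c$ is a product of $n$ transpositions, so it is an odd permutation
of $\Omega$. The perfect group $M$ consists of even permutations, and
$G=MG_\alpha$, so $G_\alpha$ contains an odd permutation $h$. Now $c$ commutes with
$h$ and so permutes its cycles. If it preserved none of them, they would fall into
pairs of equal length and $h$ would be even. So some cycle of $h$ contains both
points of a block. A power of $h$ interchanges these two points, and
\eqref{e:test} applies.
\end{proof}

\subsection{Lines 5--8: an even number of blocks}

\begin{lemma}\label{l:even}
In Lines $5$--$8$ of Table~$\ref{tab:A}$, $G$ has rank $4$.
\end{lemma}

\begin{proof}
Suppose that $G$ has rank $3$. Let $t$ be any element of $X$ interchanging $\sigma$
with another block $\tau$, and put $D=M_{\sigma,\tau}$. By \eqref{e:test}, some
$g\in G$ is trivial on $\sigma$ and interchanges the points of $\tau$. Replacing
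$g$ by the odd power $g^{|X:M|}$, we may assume that $g\in\la c\ra\times M$. Then
$g$ or $gc$ lies in $D$, and is trivial on exactly one of $\sigma$ and $\tau$. So
the kernels of $D$ on $\sigma$ and on $\tau$ are different. They have index at most
$2$, and conjugation by $t$ interchanges them. Thus
\begin{center}
\emph{$D$ has two distinct subgroups of index $2$ which are interchanged by $t$.}
\end{center}

For $M=\Ree(q)'$ the group $D$ is cyclic. For $M=\Co_3$ and $M=\HS$ it is
$\PSU(4,3).2$ and $\Aut(A_6)$ respectively \cite{Atlas}. In the first two cases
$D$ has at most one subgroup of index $2$. In the third these subgroups are $S_6$,
$\PGL(2,9)$ and $\Mat_{10}$, no two of which are isomorphic. Each case is a
contradiction.

For $M=\Symp(2d,2)$, the set $\Sigma$ consists of the quadratic forms of one type
that polarise to the symplectic form $B$. Let $\sigma=Q$, choose $v\neq0$ with
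$Q(v)=0$, and take $t$ to be the transvection $x\mapsto x+B(x,v)v$, an involution
in $M$. Then $Q(xt)=Q(x)+B(x,v)$, so $t$ interchanges $\sigma$ with
$\tau=Q+B(\,\cdot\,,v)\neq\sigma$. The group $D$ preserves the difference
$B(\,\cdot\,,v)$ of these two forms. So it fixes $v$ and commutes with $t$, which is
again a contradiction.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~$\ref{t:B}$]
By Theorem~\ref{t:A}, the pair belongs to a line of Table~\ref{tab:A}. For Lines 1
and 2, the existence, uniqueness and description of $G$ were established after
Construction~\ref{c:vec}, and the rank is given by Lemma~\ref{l:classical}. For
Lines 3--8 apply Lemmas~\ref{l:product}, \ref{l:odd} and~\ref{l:even}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:C}$]
By Lemma~\ref{l:basic}$(c)$, the rank $3$ groups in $\PIT$ are exactly the groups of
rank $3$ in Theorem~\ref{t:B}. Part $(b)$ of that theorem gives the last two lines
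of Table~\ref{tab:C}.

In part $(a)$, the groups $X$ between $M$ and $\oX$ are all $2$-transitive, and
their preimages are the groups between $C_r\times M$ and $\Gamma/Y$. The linear
case with $(d,r)\neq(2,2)$ gives the first line. If $(d,r)=(2,2)$, then the
divisibility condition on $r$ says that $4\mid q-1$, condition \eqref{e:star} is
automatic, and we get the second line. Finally, a prime divides $(q^2-1)/(3,q+1)$
but not $q+1$ if and only if it is odd and divides $q-1$. So the unitary case
gives the third line.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} J.~Bamberg and C.~E. Praeger, Finite permutation groups with a
transitive minimal normal subgroup, \emph{Proc. London Math. Soc.} (3)
\textbf{89} (2004), 71--103.

\bibitem{BDP} A.~A. Baykalov, A.~Devillers and C.~E. Praeger, Rank three innately
transitive permutation groups and related $2$-transitive groups, \emph{Innov.
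Incidence Geom.} \textbf{20} (2023), 135--175; arXiv:2212.02574.

\bibitem{BDP2} A.~A. Baykalov, A.~Devillers and C.~E. Praeger, Proper partial
linear spaces affording imprimitive rank $3$ automorphism groups,
arXiv:2505.05124.

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier, \emph{Distance-Regular
Graphs}, Springer, Berlin, 1989.

\bibitem{Cam} P.~J. Cameron, \emph{Permutation Groups}, London Math. Soc. Student
Texts 45, Cambridge University Press, 1999.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and
R.~A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{DGLPP} A.~Devillers, M.~Giudici, C.~H. Li, G.~Pearce and C.~E. Praeger, On
imprimitive rank $3$ permutation groups, \emph{J. London Math. Soc.} (2)
\textbf{84} (2011), 649--669.

\bibitem{DM} J.~D. Dixon and B.~Mortimer, \emph{Permutation Groups}, Graduate Texts
in Mathematics 163, Springer, New York, 1996.

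\bibitem{HLZ} H.~Y. Huang, C.~H. Li and Y.~Z. Zhu, On finite permutation groups of
rank three, arXiv:2311.04057.

\bibitem{IM} J.~W. Iverson and D.~G. Mixon, Doubly transitive lines II: Almost
simple symmetries, arXiv:1905.06859.

\bibitem{LYZ} C.~H. Li, H.~Yi and Y.~Z. Zhu, Finite semiprimitive permutation groups
of rank $3$, arXiv:2412.03168.

\bibitem{Lie87} M.~W. Liebeck, The affine permutation groups of rank three,
\emph{Proc. London Math. Soc.} (3) \textbf{54} (1987), 477--516.

\bibitem{LS86} M.~W. Liebeck and J.~Saxl, The finite primitive permutation groups of
rank three, \emph{Bull. London Math. Soc.} \textbf{18} (1986), 165--172.

\bibitem{Reid} C.~D. Reid, Multiple transitivity except for a system of
imprimitivity, \emph{J. Group Theory} (2024), doi:10.1515/jgth-2023-0062;
arXiv:2211.06848.

\bibitem{Tay} D.~E. Taylor, Regular $2$-graphs, \emph{Proc. London Math. Soc.} (3)
\textbf{35} (1977), 257--274.

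\end{thebibliography}

\end{document}
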